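\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Sharp conditions for spectral estimates and null-controllability]{Necessary and sufficient conditions for spectral estimates on Hermite functions and for the null-controllability of quadratic equations}
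\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_N(\omega)$ be the best constant with which the $L^2(\omega)$-norm controls the $L^2(\rr^n)$-norm on combinations of Hermite functions of degree at most $N$. Beauchard, Jaming and Pravda-Starov, and several authors after them, bounded this constant under density conditions on $\omega$. We characterize, in every dimension, the measurable sets for which $\ln C_N(\omega)$ has at most a prescribed order of growth. The condition is that $\omega$ remains thick in the sense of capacity when any set of exponentially small measure is removed. We then consider accretive quadratic operators with zero singular space. In dimension one, we give a necessary and sufficient geometric condition on a measurable set for null-controllability in every positive time. In any dimension, if the principal part is elliptic, the bound $\ln C_N(\omega)=o(N)$ is sufficient. This answers a question of Alphonse and Seelmann, and shows that a set with the measure density property is a control set in every positive time exactly when $\dist(x,\omega)=o(|x|)$. Ellipticity cannot be dropped: the Kramers-Fokker-Planck equation is not null-controllable, in any time, from a certain set of asymptotic density one.
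\end{abstract}

\maketitle

\section{Introduction}

Uncertainty principles prevent a function with restricted spectrum from being small on too large a set. The model for this paper is the Logvinenko-Sereda theorem. It concerns functions whose Fourier transforms are supported in a given ball, and states that their $L^2(\omega)$ and $L^2(\rr^n)$ norms are equivalent if and only if $\omega$ is \emph{thick}:
$$\exists \gamma,L>0,\ \forall x\in\rr^n,\quad |\omega\cap(x+[0,L]^n)|\geq\gamma L^n.$$
Kovrijkine~\cite{Kov} showed that the constant is at most exponential in the radius of the ball. This has made the theorem a tool for the following problem.

\begin{definition}[Null-controllability]
Let $(e^{-tP})_{t\geq0}$ be a strongly continuous semigroup on $L^2(\rr^n)$ and let $\omega\subset\rr^n$ be measurable. The equation
\begin{equation}\label{control}
(\partial_t+P)f=\mathbf 1_\omega h,\qquad f|_{t=0}=f_0,
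\end{equation}
is \emph{null-controllable from $\omega$ in time $T>0$} if every $f_0\in L^2(\rr^n)$ admits a control $h\in L^2((0,T)\times\rr^n)$ for which the mild solution vanishes at time $T$.
\end{definition}

By duality \cite[Theorem~2.44]{Coron}, this is equivalent to the observability estimate
\begin{equation}\label{obs}
\exists C_T>0,\ \forall g\in L^2(\rr^n),\quad \|e^{-TP^*}g\|^2\leq C_T\int_0^T\|e^{-tP^*}g\|_{L^2(\omega)}^2dt.
\end{equation}
Here and below, $\|\cdot\|$ is the norm of $L^2(\rr^n)$. The heat equation is null-controllable from $\omega$ if and only if $\omega$ is thick~\cite{EV,WWZZ}. For the Laplacian, both the uncertainty principle and the control problem are thus completely understood.

We look for the corresponding characterizations for the harmonic oscillator $\mathcal H=-\Delta+|x|^2$. The span $\cE_N$ of the Hermite functions of degree at most $N$ consists of the functions $p(x)e^{-|x|^2/2}$, with $p$ a complex polynomial of degree at most $N$. Let $C_N(\omega)\in[1,+\infty]$ be the best constant in the spectral inequality
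$$\forall f\in\cE_N,\quad \|f\|\leq C_N(\omega)\|f\|_{L^2(\omega)}.$$
Our starting point is \cite[Theorem~2.1]{BJPS}, of which we only retain the orders of growth.

\begin{theorem}[Beauchard, Jaming and Pravda-Starov]\label{thBJPS}
The quantity $\ln C_N(\omega)$ is $O(N\ln N)$ if $\omega$ is open and non-empty, $O(N)$ if $\liminf_{R\to\infty}R^{-n}|\omega\cap B(0,R)|>0$, and $O(\sqrt N)$ if $\omega$ is thick.
\end{theorem}

By the Lebeau-Robbiano method, in the form given in~\cite{BPS}, a bound $\ln C_N(\omega)=O(N^a)$ with $a<1$ yields null-controllability in every positive time for all accretive quadratic operators with zero singular space. This class contains $\mathcal H$ and the Kramers-Fokker-Planck operator. Thick sets are therefore control sets for these equations~\cite[Theorem~4.1]{BJPS}. The authors of \cite{BJPS} point out that no necessary and sufficient condition is known, even for $\mathcal H$.

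Later works replaced thickness by conditions of the form
\begin{equation}\label{rhosigma}
\forall x\in\rr^n,\quad |\omega\cap B(x,\rho(x))|\geq\sigma(x)|B(x,\rho(x))|.
\end{equation}
Martin and Pravda-Starov~\cite{MPS} treated constant $\sigma$ and $\rho(x)\leq L\langle x\rangle^{\delta}$ with $\delta<1$, where $\langle x\rangle=(1+|x|^2)^{1/2}$. Dicke, Seelmann and Veseli\'c~\cite{DSV} also allowed $\sigma(x)=e^{-L\langle x\rangle^\beta}$, and obtained null-controllability when $\beta+\delta<1$. Both spectral estimates are contained in the bound of Alphonse and Seelmann \cite[Theorem~2.1]{AS},
\begin{equation}\label{ASbound}
\ln C_N(\omega)\leq K\big(1+\rho_N^2+\rho_N\sqrt{2N+n}\big)\ln(K/\sigma_N),
\end{equation}
where $\rho_N=\sup\rho$ and $\sigma_N=\inf\sigma$ on $B(0,\sqrt{4N+2n})$. They deduced that the harmonic heat equation is null-controllable in every positive time if $\sigma$ is constant and
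\begin{equation}\label{ASlog}
\rho(x)=O\Big(\frac{|x|}{\ln|x|\,(\ln\ln|x|)^{\alpha}}\Big),\qquad\alpha>2,
\end{equation}
and they asked whether every sublinear $\rho$ is admissible. Linear growth is not, since half-spaces are not control sets~\cite{Miller}. Other potentials are studied in \cite{WangY,MZ}, for example, and observation from sets of positive Hausdorff content in \cite{GLMO,HWW,Xie}.

The density conditions above are only sufficient. This paper contains the following results.
\begin{itemize}
\item[-] Theorem~\ref{th1} replaces Theorem~\ref{thBJPS} by necessary and sufficient conditions, for arbitrary measurable sets and in every dimension. It covers the whole range of growth of $\ln C_N(\omega)$, from $O(1)$ to $O(N\ln N)$, as well as the critical bound $o(N)$.
\item[-] Theorem~\ref{th2} characterizes, when $n=1$, the measurable sets from which a quadratic equation of the above class is null-controllable in every positive time. In any dimension, it shows that $\ln C_N(\omega)=o(N)$ suffices when the principal part is elliptic. In particular \eqref{ASlog} can be replaced by $\rho(x)=o(|x|)$, and sets with the measure density property are completely classified (Corollary~\ref{cor2}).
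\item[-] Theorem~\ref{th3} shows that the restrictions are needed. The one-dimensional criterion is false for $n\geq2$, and the sufficiency of $o(N)$ is false for Fokker-Planck operators with degenerate diffusion.
\end{itemize}
For $n\geq2$, we do not obtain a characterization of null-controllability among all measurable sets.

\section{Uncertainty principles for Hermite functions and thickness in capacity}

We write $Q(x,\rho)=x+[-\rho,\rho]^n$, and $D(x,\rho)\subset\cc^n$ for the closed polydisc with center $x$ and radius $\rho$. In this section and the next one, $C$ and $c$ are positive constants depending only on $n$, unless otherwise stated. They may change from line to line.

\begin{definition}
Let $Q$ be a cube and $E\subset\rr^n$. The capacity $\capa(E,Q)$ is the largest $\gamma\in[0,1]$ such that
$$\gamma^d\sup_Q|p|\leq\sup_{E\cap Q}|p|$$
for all $d\geq1$ and all polynomials $p$ of degree at most $d$, with $\sup_\emptyset=0$. For a measurable set $\omega$ and $k,\rho,R>0$, we put
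\begin{align*}
\capa_k(\omega,Q)&=\inf\big\{\capa(\omega\setminus Z,Q):\ |Z|\leq e^{-k}|Q|\big\},\\
\Gamma_\omega(\rho,R)&=\inf_{|x|\leq R}\capa_{\rho R}\big(\omega,Q(x,\rho)\big).
\end{align*}
\end{definition}

The first quantity is a Chebyshev constant, classical in pluripotential theory~\cite{AT}. For $n=1$ and $E$ compact, it is comparable to the logarithmic capacity of $E\cap Q$ divided by $|Q|$. The second one is a quantitative relative of the minimal carrier capacity in the theory of orthogonal polynomials, see \cite{ST,BLPW}. It is non-decreasing in $k$, and invariant under simultaneous translations and dilations of $\omega$ and $Q$. The polynomial inequalities recalled in Section~\ref{apppoly} give
\begin{gather}
|\omega\cap Q|\geq\sigma|Q|\ \text{ and }\ e^{-k}\leq\sigma/2\quad\Longrightarrow\quad\capa_k(\omega,Q)\geq c\sigma,\label{density}\\
\forall\lambda\geq1,\quad\capa_{k+n\ln\lambda}\big(\omega,Q(x,\lambda\rho)\big)\geq\frac c\lambda\capa_k\big(\omega,Q(x,\rho)\big).\label{enlarge}
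\end{gather}

\begin{theorem}\label{th1}
Let $\omega$ be a measurable subset of $\rr^n$.

\medskip\noindent
$(i)$ Let $k:[1,\infty)\to[1,\infty)$ be non-decreasing, with $k(R)/R^2$ non-increasing. Then
$$\ln C_N(\omega)=O\big(k(\sqrt N)\big)\iff\exists L>0,\quad\liminf_{R\to\infty}\Gamma_\omega\Big(\frac{Lk(R)}R,R\Big)>0.$$
$(ii)$ We have
$$\ln C_N(\omega)=o(N)\iff\inf_{0<\eps\leq1}\ \liminf_{R\to\infty}\Gamma_\omega(\eps R,R)>0.$$
$(iii)$ Let $(k_N)$ be any sequence with $k_N\geq N$. Then $\ln C_N(\omega)=O(k_N)$ if and only if there is $L>0$ such that, for all large $N$,
$$\capa_{Lk_N}\big(\omega,Q(0,L\sqrt{k_N})\big)\geq e^{-Lk_N/N}.$$
\end{theorem}

For instance, the Logvinenko-Sereda type bound $\ln C_N(\omega)=O(\sqrt N)$ holds exactly when there is $L>0$ with the following property: for large $R$, the capacity of $\omega$ in the cubes $Q(x,L)$, $|x|\leq R$, stays bounded below after removal of any proportion $e^{-LR}$ of the cube. By \eqref{density}, the three bounds of Theorem~\ref{thBJPS} follow from the choices $k_N=N\ln(N+2)$, $k(R)=R^2$ and $k(R)=R$.

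\begin{corollary}\label{cor1}
Assume \eqref{rhosigma} with $\sigma>0$ constant, $\rho$ positive and locally bounded, and $\rho(x)=o(|x|)$. Then $\ln C_N(\omega)=o(N)$.
\end{corollary}

Indeed, for large $R$ and $|x|\leq R$, we have $\rho\leq\eps R/2$ on $Q(x,\eps R/2)$. By Vitali's covering lemma, $\omega$ has density at least $10^{-n}\sigma$ in $Q(x,\eps R)$, and \eqref{density} applies. This corollary also follows from \eqref{ASbound}.

Two examples, checked in Section~\ref{examples}, show that the measures of $\omega$ in unit cubes are not the relevant data. First,
\begin{equation}\label{ex1}
\exists b>0,\ \forall y\in\rr^n,\quad|\omega\cap B(y,\langle y\rangle^{-2})|\geq e^{-b\langle y\rangle}
\end{equation}
implies $\ln C_N(\omega)=O(\sqrt N)$, as for thick sets. Such a set may satisfy $|\omega\cap Q(x,1)|\leq e^{-|x|}$, a decay for which \cite{DSV} gives the bound $O(N)$. Second, for $1<\beta<2$ the set
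\begin{equation}\label{ex2}
\omega_\beta=\bigcup_{m\in\mathbb Z}\big[m,m+e^{-|m|^\beta}\big]\subset\rr
\end{equation}
does not satisfy $\ln C_N(\omega_\beta)=o(N)$. It will nevertheless turn out to be a control set.

\section{Proof of Theorem~\ref{th1}}

\subsection{Preliminary results}

\subsubsection{Estimates for Hermite functions}
The operators $x_i$ and $\partial_{x_i}$ map $\cE_N$ to $\cE_{N+1}$ with norm at most $\sqrt{2N+2}$, see \cite[Section~3.1]{BJPS}. Any product $\Pi$ of $m$ of them therefore satisfies
\begin{equation}\label{words}
\forall f\in\cE_N,\quad\|\Pi f\|\leq(2N+2m)^{m/2}\|f\|.
\end{equation}
Taking $\Pi=x_i^{\lceil k\rceil}$, we get for $f\in\cE_N$, $k\geq\max(N,1)$ and $L\geq C$,
\begin{equation}\label{tail}
\|f\|_{L^2(\rr^n\setminus Q(0,L\sqrt k))}\leq(C/L)^k\|f\|.
\end{equation}
The Cauchy-Schwarz inequality gives
\begin{equation}\label{series}
\forall a\geq0,\quad\sum_{m\geq0}\frac{a^m}{\sqrt{m!}}\leq2e^{a^2}.
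\end{equation}
Since $(2N+2m)^{m/2}\leq(4N)^{m/2}+(4e)^{m/2}\sqrt{m!}$, Taylor's formula, \eqref{words} and \eqref{series} yield
\begin{equation}\label{shift}
\forall f\in\cE_N,\ \forall y\in\rr^n,\quad\|f(\cdot+iy)\|\leq Ce^{C|y|\sqrt N+C|y|^2}\|f\|.
\end{equation}
We also need elements of $\cE_N$ that are concentrated on a given cube.

\begin{lemma}\label{needle}
Let $R\geq1$, $|x_0|\leq R$, let $1\leq d\leq R^2$ be an integer and $\rho=d/R$. There are $N\leq(3n+10)R^2$ and $w\in\cE_N$ such that
$$|w|\geq C^{-d}\ \text{ on }Q(x_0,\rho),\qquad|w(x)|\leq C^d\Big(1+\frac{|x-x_0|}\rho\Big)^{-(n+2)d}\ \text{ on }\rr^n.$$
\end{lemma}

\begin{proof}
Let $m=\lceil R^2\rceil$, let $l$ be an odd integer in $[R^2/d,3R^2/d]$, and let $T_l$ be the Chebyshev polynomial of degree $l$. With a large constant $a=a(n)$, set
$$w(x)=\big((1+s)e^{-s}\big)^m\Big(\frac{T_l(\tau)}{l\tau}\Big)^{(n+2)d},\qquad s=\frac{|x|^2-|x_0|^2}{2m}\geq-\frac12,\quad\tau=\frac{|x-x_0|}{aR}.$$
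As $T_l(\tau)/\tau$ is an even polynomial, $w$ is the product of $e^{-|x|^2/2}$ and a polynomial of degree at most $2m+l(n+2)d\leq(3n+10)R^2$. Note that $|x-x_0|/(a\rho)\leq l\tau\leq3|x-x_0|/(a\rho)$.

The first factor lies between $e^{-ms^2}$ and $1$. For $\tau\leq1$, we have $|T_l(\tau)|=|\sin(l\arcsin\tau)|$. This is at most $\min(1,l\tau)$, and at least $2l\tau/\pi$ if $l\tau\leq1$. On $Q(x_0,\rho)$ we have $l\tau\leq1$ and $ms^2\leq Cd^2/m\leq Cd$, which gives the lower bound. For $\tau\geq1$, we have $|T_l(\tau)|\leq(2\tau)^l$ and $s\geq a^2\tau^2/8\geq3$. The first factor is then at most $e^{-ms/2}\leq(2\tau)^{-3(n+2)R^2}$. Hence $|w|\leq\min(1,1/(l\tau))^{(n+2)d}$ everywhere.
\end{proof}

\subsubsection{Capacity and propagation of smallness}
The next lemma is the usual deduction of a two-constants inequality from a polynomial one.

\begin{lemma}\label{twoconst}
Let $Q=Q(x,\rho)$, $0<\gamma\leq\frac12$ and $\capa_k(\omega,Q)\geq\gamma$. If $F$ is holomorphic near $D(x,\gamma^{-2}\rho)$ and bounded by $M$ on this polydisc, then
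$$\sup_Q|F|^2\leq4\gamma^{-2}e^{k/2}|Q|^{-1/2}\|F\|_{L^2(\omega\cap Q)}\,M.$$
\end{lemma}

\begin{proof}
Let $\delta=e^{k/2}|Q|^{-1/2}\|F\|_{L^2(\omega\cap Q)}$. We may assume $\delta<M$. The set $Z=\{|F|>\delta\}\cap\omega\cap Q$ has measure at most $e^{-k}|Q|$. By Cauchy's inequalities on complex lines through $x$, the Taylor polynomial of degree $d$ of $F$ at $x$ differs from $F$ by at most $\gamma^{2d}M$ on $Q$. Therefore
$$\forall d\geq1,\quad\sup_Q|F|\leq\gamma^{-d}(\delta+\gamma^{2d}M)+\gamma^{2d}M\leq\gamma^{-d}\delta+2\gamma^dM.$$
We take the least $d$ with $\gamma^{2d}M\leq\delta$, or let $d\to\infty$ if $\delta=0$.
\end{proof}

The key to the necessity of our conditions is that an $L^2$ inequality in a single degree controls the capacity, which involves all degrees. We lower the degree of a polynomial by the device behind Demailly's approximation of plurisubharmonic functions~\cite{Dem}. It rests on the following case of the Ohsawa-Takegoshi theorem~\cite{OT}: if $\psi$ is plurisubharmonic on an open polydisc $\Delta\subset\cc^n$ of radius $\Lambda$, and $\psi(x_0)=0$ at some $x_0\in\Delta$, then there is a holomorphic function $F$ on $\Delta$ with $F(x_0)=1$ and $\int_\Delta|F|^2e^{-\psi}\leq C\Lambda^{2n}$.

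\begin{lemma}\label{selfimprove}
Let $A\geq1$ and let $d\geq1$ be an integer. Assume that
\begin{equation}\label{onedegree}
\sup_Q|p|\leq e^{Ad}|Q|^{-1/2}\|p\|_{L^2(\omega\cap Q)}
\end{equation}
for all polynomials of degree at most $d$. Then $\capa_{CAd}(\omega,Q)\geq e^{-CA}$.
\end{lemma}

\begin{proof}
We may assume $Q=[-1,1]^n$. Let $E=\omega\cap Q$, and suppose that $\capa_{Ld}(\omega,Q)<\gamma$. There are then a set $Z$ with $|Z|\leq e^{-Ld}|Q|$, a polynomial $p_0$ of degree at most $m$ and a point $x_0\in Q$ such that $\varphi=\frac1m\ln|p_0|$ satisfies
$$\max_Q\varphi=\varphi(x_0)=0,\qquad\varphi\leq\ln\gamma\ \text{ on }E\setminus Z.$$
By \eqref{BW}, $\varphi(z)\leq\ln(2+2|z|)$ on $\cc^n$. We put $\varphi_r(z)=\max_{D(z,r)}\varphi$.

\medskip\noindent
\textsc{Step 1. The function $\varphi_r$ is close to $\varphi$ on most of $Q$.}
Let $u\not\equiv-\infty$ be subharmonic on $\cc$, with $u(z)\leq\ln(1+|z|)+O(1)$. Up to an additive constant, $u(z)=\int\ln\frac{|z-a|}{1+|a|}d\mu(a)$, where $\mu\geq0$ has mass at most $1$. Since $\ln(1+t)\leq\sqrt t$,
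$$\int_{-1}^1\Big(\max_{|z-x|\leq r}u(z)-u(x)\Big)dx\leq\int\!\!\int_{-1}^1\sqrt{\frac r{|x-a|}}\,dx\,d\mu(a)\leq4\sqrt r.$$
We pass from $\varphi$ to $\varphi_r$ by maximizing in one variable at a time. The intermediate functions are plurisubharmonic with the same growth, so $\int_Q(\varphi_r-\varphi)\leq C\sqrt r$. Thus $Z_r=Q\cap\{\varphi_r>\varphi+1\}$ has measure at most $C\sqrt r$.

\medskip\noindent
\textsc{Step 2. Lowering the degree.}
Let $\Lambda\geq2$. On the open polydisc with center $0$ and radius $2\Lambda$, choose $F$ with $F(x_0)=1$ and $\int|F|^2e^{-d\varphi}\leq C\Lambda^{2n}$. The mean value inequality gives
\begin{equation}\label{meanvalue}
\forall z\in D(0,\Lambda),\ \forall\,0<r\leq\Lambda,\quad|F(z)|\leq C(\Lambda/r)^ne^{d\varphi_r(z)/2}.
\end{equation}
With $r=\Lambda$, we get $|F|\leq(C\Lambda)^{d/2}$ on $D(0,\Lambda)$. The Taylor polynomial of degree $d$ of $F$ at $0$ is therefore within $(C/\Lambda)^{d/2}$ of $F$ on $Q$. We apply \eqref{onedegree} to it, with $\Lambda=C_1e^{2A}$ and $C_1=C_1(n)$ large, and obtain $\|F\|_{L^2(E)}\geq\frac12e^{-Ad}$.

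Now take $r=e^{-2Ld}$. We use the uniform bound for $F$ on $Z\cup Z_r$, and \eqref{meanvalue} on the rest of $E$:
$$\tfrac12e^{-Ad}\leq C(C\Lambda)^{d/2}e^{-Ld/2}+C\Lambda^ne^{2nLd}(e\gamma)^{d/2}.$$
This fails for $L=C_2A$ and $\gamma=e^{-C_3A}$, if $C_2$ and then $C_3$ are large enough in terms of $n$.
\end{proof}

\subsection{Proofs of the characterizations}

\subsubsection{Sufficiency in assertions $(i)$ and $(ii)$}
Let $R=2\sqrt{2N+n}$ and assume $\Gamma_\omega(\rho,R)\geq\gamma$, with $0<\gamma\leq\frac12$. We claim that
\begin{equation}\label{upper}
\ln C_N(\omega)\leq C_\gamma(1+\rho R+\rho^2),
\end{equation}
where $C_\gamma$ depends only on $\gamma$ and $n$. Let $f\in\cE_N$. Since $\||x|f\|^2\leq\langle\mathcal Hf,f\rangle\leq(2N+n)\|f\|^2$, the ball $B(0,R)$ carries at least three quarters of $\|f\|^2$. Let $(x_j)$ be a maximal $\rho$-separated subset of this ball. The cubes $Q_j=Q(x_j,\rho)$ cover the ball, and their dilates by $2\gamma^{-2}$ have overlap at most $C_\gamma$. Let $M_j$ be the maximum of $|f|$ on $D(x_j,\gamma^{-2}\rho)$. By the mean value inequality and \eqref{shift},
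$$\sum_j|Q_j|M_j^2\leq C_\gamma\sup_{y\in Q(0,2\gamma^{-2}\rho)}\|f(\cdot+iy)\|^2\leq e^{C_\gamma(1+\rho R+\rho^2)}\|f\|^2.$$
Lemma~\ref{twoconst} and the Cauchy-Schwarz inequality give
$$\frac34\|f\|^2\leq\sum_j|Q_j|\sup_{Q_j}|f|^2\leq C_\gamma e^{\rho R/2}\|f\|_{L^2(\omega)}\Big(\sum_j|Q_j|M_j^2\Big)^{1/2},$$
and \eqref{upper} follows. For $(i)$, we take $\rho=Lk(R)/R\leq Lk(1)R$ and use $k(R)\leq Ck(\sqrt N)$. For $(ii)$, we take $\rho=\eps R$ and use that $\gamma$ does not depend on $\eps$.

\subsubsection{Necessity in assertions $(i)$ and $(ii)$}
Both follow from one quantitative statement.

\begin{proposition}\label{converse}
For every $A\geq1$, there are $L_0\geq1$ and $\gamma_0>0$, depending only on $A$ and $n$, with the following property. Let $1\leq d\leq R^2$ be an integer and $N=\lfloor(3n+11)R^2\rfloor$. If $C_N(\omega)\leq e^{Ad}$, then
$$\forall L\geq L_0,\quad\Gamma_\omega(Ld/R,R)\geq\gamma_0/L.$$
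\end{proposition}

\begin{proof}
Let $|x_0|\leq R$, let $\rho$ and $w$ be as in Lemma~\ref{needle}, and let $Q'=Q(x_0,\Lambda\rho)$ with $\Lambda\geq1$. Let $p$ have degree at most $d$, with $\sup_{Q(x_0,\rho)}|p|=1$. Then $f=pw\in\cE_N$, and \eqref{nikolskii} and \eqref{BW} give
$$\|f\|\geq C^{-d}\rho^{n/2},\qquad\|f\|_{L^2(\rr^n\setminus Q')}\leq C^d\Lambda^{-d}\rho^{n/2}.$$
The spectral inequality thus implies
$$1\leq(Ce^A)^d\big(\rho^{-n/2}\|p\|_{L^2(\omega\cap Q')}+\Lambda^{-d}\big).$$
We absorb the last term by fixing $\Lambda=2Ce^A$. Since $\sup_{Q'}|p|\leq(C\Lambda)^d$, the inequality \eqref{onedegree} holds on $Q'$ with $CA$ in place of $A$. By Lemma~\ref{selfimprove}, $\capa_{CAd}(\omega,Q')\geq e^{-CA}$. We conclude by \eqref{enlarge} with $\lambda=L/\Lambda$, because $CAd+n\ln L\leq Ld$ for $L\geq L_0$.
\end{proof}

Assume $\ln C_N(\omega)=O(k(\sqrt N))$. The proposition applies for large $R$ with $d=\lfloor k(R)/k(1)\rfloor$ and a fixed $A$. We take $L=L_0k(R)/d\in[L_0,2k(1)L_0]$, and obtain the condition in $(i)$.

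Assume $\ln C_N(\omega)=o(N)$, and let $L_0,\gamma_0$ correspond to $A=1$. For $0<\eps\leq1$ and $R$ large, the proposition applies with $d=\lfloor\eps R^2/L_0\rfloor$ and $L=\eps R^2/d\in[L_0,2L_0]$. It gives $\Gamma_\omega(\eps R,R)\geq\gamma_0/(2L_0)$, which is the condition in $(ii)$.

\subsubsection{Case of assertion $(iii)$}
We write $k=k_N$, $Q=Q(0,L\sqrt k)$ and $f=pe^{-|x|^2/2}\in\cE_N$. On $Q$, the Gaussian lies between $e^{-nL^2k/2}$ and $1$.

If the condition holds for some $L$, then by \eqref{enlarge} it holds for all large $L$. We use \eqref{tail}, and remove from $\omega$ the set where $|p|$ is large, as in Lemma~\ref{twoconst}:
$$\|f\|\leq2|Q|^{1/2}\sup_Q|p|\leq2e^{3Lk/2}\|p\|_{L^2(\omega\cap Q)}\leq2e^{(3L+nL^2)k/2}\|f\|_{L^2(\omega)}.$$
Conversely, let $C_N(\omega)\leq e^{Ak}$. For a large fixed $L$, \eqref{tail} gives $\|f\|\leq2e^{Ak}\|f\|_{L^2(\omega\cap Q)}$. By \eqref{nikolskii}, the inequality \eqref{onedegree} holds with $d=N$ and a constant $e^{A'k}$, where $A'\geq1$ does not depend on $N$. Lemma~\ref{selfimprove} gives $\capa_{CA'k}(\omega,Q)\geq e^{-CA'k/N}$, and it remains to increase $L$ by means of \eqref{enlarge}. The proof of Theorem~\ref{th1} is complete.

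\subsubsection{The two examples}\label{examples}
Assume \eqref{ex1}. By Markov's inequality, a polynomial of degree $d$ is at least half its maximum modulus over $Q(x,1)$ on some ball of radius $c/d^2$ inside this cube. For $|x|$ large and $d=\lfloor c'|x|\rfloor$ with $c'$ small, that ball contains some $B(y,\langle y\rangle^{-2})$. So \eqref{onedegree} holds with $A$ independent of $x$. We apply Lemma~\ref{selfimprove} for large $|x|$ and \eqref{density} for bounded $x$. With \eqref{enlarge}, this gives the condition in $(i)$ for $k(R)=R$.

For \eqref{ex2}, let $Q=[R/2,3R/2]$, and let $p$ be the monic polynomial whose roots are the $d\sim R$ integers of $[R/2-1,3R/2]$. Then $\sup_Q|p|\geq(R/4)^d$ by Chebyshev's theorem, while $|p|\leq e^{-cR^\beta}(R+1)^d$ on $\omega_\beta\cap Q$. Hence $\capa(\omega_\beta,Q)\to0$ if $\beta>1$, and the condition in $(ii)$ fails.

\section{Applications to the null-controllability of quadratic equations}

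\subsection{Facts about quadratic differential operators}
Let $q$ be a complex-valued quadratic form on $\rr^n_x\times\rr^n_\xi$ with $\re q\geq0$. Its Weyl quantization $q^w$, with its maximal domain, defines a contraction semigroup $(e^{-tq^w})_{t\geq0}$ on $L^2(\rr^n)$, and its adjoint is $\overline q^{\,w}$. The singular space $S$ of Hitrik and Pravda-Starov~\cite{HPS} is the set of points $X\in\rr^{2n}$ such that $\re q$ vanishes along the whole trajectory of $X$ under the Hamilton flow of $\im q$. We assume throughout that
\begin{equation}\label{class}
\re q\geq0,\qquad S=\{0\}.
\end{equation}
We say that $q$ has an \emph{elliptic principal part} if
\begin{equation}\label{elliptic}
\forall\xi\in\rr^n\setminus\{0\},\quad q(0,\xi)\neq0.
\end{equation}
This holds for $\mathcal H$ and for $-i\Delta+|x|^2$. It is automatic when $n=1$: if $q=bx\xi+b'x^2$ and $\re q\geq0$, then $S$ contains the line $x=0$. Both \eqref{class} and \eqref{elliptic} are preserved when $q$ is replaced by $\overline q$. From now on, constants may also depend on $q$.

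Let $\pi_N$ be the orthogonal projection onto $\cE_N$. By \cite[Proposition~4.1]{BPS}, for every $t_0>0$ there is $\delta>0$ such that $\|(1-\pi_N)e^{-tq^w}f\|\leq Ce^{-\delta N}\|f\|$ for all $t\geq t_0$ and $N\geq0$. Summing \eqref{words} over the energy levels gives $\|\Pi e^{-tq^w}f\|\leq C^{m+1}m^{m/2}\|f\|$. By the Sobolev embedding, for $|\alpha|\leq1$,
$$\|x_i^l\partial_x^\alpha(q^w)^je^{-tq^w}f\|_{L^\infty}\leq C^{l+j+1}l^{l/2}j^j\|f\|.$$
Optimizing in $l$, we obtain constants depending on $t_0$ such that
\begin{equation}\label{smoothing}
\forall t\geq t_0,\ \forall j\geq0,\ \forall|\alpha|\leq1,\quad|\partial_t^j\partial_x^\alpha(e^{-tq^w}f)(x)|\leq C^{j+1}j^je^{-c|x|^2}\|f\|.
\end{equation}

\subsection{Null-controllability of hypoelliptic quadratic equations}
We call $\omega$ a \emph{control set} for $q$ if \eqref{control} with $P=q^w$ is null-controllable from $\omega$ in every time $T>0$.

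\begin{theorem}\label{th2}
Let $q$ satisfy \eqref{class} and let $\omega\subset\rr^n$ be measurable.

\medskip\noindent
$(i)$ If $\omega$ is a control set for $q$, then
\begin{equation}\label{geom}
\forall\eps>0,\ \exists R>0,\ \forall|x|\geq R,\quad|\omega\cap B(x,\eps|x|)|\geq e^{-\eps|x|^2}.
\end{equation}
$(ii)$ If $n=1$, then $\omega$ is a control set for $q$ if and only if \eqref{geom} holds.

\medskip\noindent
$(iii)$ If $q$ has an elliptic principal part and $\ln C_N(\omega)=o(N)$, then $\omega$ is a control set for $q$.
\end{theorem}

Assertion $(iii)$ and Corollary~\ref{cor1} answer the question of Alphonse and Seelmann. By $(ii)$, a subset of $\rr$ with $|\omega\cap[m,m+1]|=e^{-|m|^\beta}$ for all $m\in\mathbb Z$, where $\beta>0$, is a control set if and only if $\beta<2$. The range given by \cite{DSV} is $\beta<1$. Example \eqref{ex2} shows that the range $1<\beta<2$ cannot be reached through a subexponential spectral inequality.

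\begin{corollary}\label{cor2}
Let $q$ satisfy \eqref{class} and \eqref{elliptic}. Let $\omega\subset\rr^n$ be a non-empty measurable set with the measure density property
$$\exists\sigma,r_0>0,\ \forall y\in\omega,\ \forall r\geq r_0,\quad|\omega\cap B(y,r)|\geq\sigma r^n.$$
Then
$$\omega\text{ is a control set for }q\iff\dist(x,\omega)=o(|x|)\iff\ln C_N(\omega)=o(N).$$
\end{corollary}

\begin{proof}
Condition \eqref{geom} implies $\dist(x,\omega)=o(|x|)$. If the latter holds, then for large $R$ and $|x|\leq R$, the cube $Q(x,\eps R)$ contains a ball $B(y,\eps R/2)$ with $y\in\omega$. So $\omega$ has density at least $4^{-n}\sigma$ in this cube, and $\ln C_N(\omega)=o(N)$ by \eqref{density} and Theorem~\ref{th1}. Assertion $(iii)$ above gives the remaining implication.
\end{proof}

We say that $q^w$ is of \emph{Fokker-Planck type} if
\begin{equation}\label{FP}
e^{-\Psi}q^we^{\Psi}=-\sA\nabla\cdot\nabla+\sB x\cdot\nabla+b,
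\end{equation}
where $\Psi\geq0$ is a real quadratic form, $\sA\neq0$ is a real symmetric positive semidefinite matrix, $\sB$ is a real matrix and $b$ is a constant. For these operators, \eqref{elliptic} means that $\det\sA\neq0$. The Kramers-Fokker-Planck operator
$$-\partial_v^2+\frac{v^2}4+v\partial_x-ax\partial_v,\qquad a>0,$$
satisfies \eqref{class}, see \cite[Section~4]{BJPS}. It satisfies \eqref{FP} with $\Psi=(v^2+ax^2)/4$ and $\det\sA=0$.

\begin{theorem}\label{th3}
Let $n\geq2$.

\medskip\noindent
$(i)$ There is a union of unit balls satisfying \eqref{geom} from which the harmonic heat equation is not null-controllable in any time.

\medskip\noindent
$(ii)$ Let $q$ satisfy \eqref{class} and \eqref{FP} with $\det\sA=0$. There is a closed set $\omega$ with $|B(0,R)\setminus\omega|=o(R^n)$, and hence with $\ln C_N(\omega)=o(N)$, from which \eqref{control} with $P=q^w$ is not null-controllable in any time.
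\end{theorem}

Among operators of Fokker-Planck type, the implication in Theorem~\ref{th2}$(iii)$ therefore holds if and only if the principal part is elliptic. We do not know whether this dichotomy extends to the whole class \eqref{class}.

For $\mathcal H$ and $n\geq2$, the control sets lie strictly between the sets with $\ln C_N(\omega)=o(N)$ and those satisfying \eqref{geom}. One inclusion is strict by Theorem~\ref{th3}$(i)$. For the other, take $\omega_\beta\times\rr^{n-1}$ with $1<\beta<2$ and expand in Hermite functions of the last $n-1$ variables. Their exact description remains open.

\subsection{Proof of Theorem~\ref{th2}}
We set $P=\overline q^{\,w}$, so that the observability estimate concerns the solutions $u(t)=e^{-tP}u_0$.

\subsubsection{The necessary condition}
As in \cite{EV,WWZZ}, we test observability on Gaussians. We look for solutions $u(t,x)=a(t)e^{-\Phi_t(x,y)}$, where $y\in\rr^n$ is a parameter, $\Phi_t$ is a complex quadratic form in $(x,y)$, $\Phi_0=|x-y|^2/2$ and $a(0)=1$. The equation reduces to $\partial_t\Phi_t=\overline q(x,i\nabla_x\Phi_t)$ and to a linear equation for $a$. These are ordinary differential equations for $a$ and the coefficients of $\Phi_t$, and they do not involve $y$. For $T$ small and $0\leq t\leq T$, we thus have a solution with $\frac12\leq|a|\leq2$ and
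$$\big|\re\Phi_t(x,y)-\tfrac12|x-y|^2\big|\leq\tfrac14|x-y|^2+C_1T|y|^2,$$
where $C_1$ does not depend on $T$. It takes its values in the Schwartz space, so it is the semigroup solution. Observability in time $T$ gives
$$c_Te^{-4C_1T|y|^2}\leq\int_\omega e^{-|x-y|^2/2}dx\leq|\omega\cap B(y,\eps|y|)|+Ce^{-\eps^2|y|^2/4}.$$
For $\eps\leq1$, we choose $T$ with $4C_1T<\eps^2/4$ and obtain \eqref{geom}.

\subsubsection{From an interpolation inequality to observability}
For $U\in C^\infty(\rr^n)$, we set
$$\cO_r(U)=\sum_{l\geq0}\frac{r^{2l}}{(2l)!}\|P^lU\|_{L^2(\omega)},\qquad\cM_{r,R}(U)=\sum_{l\geq0}\frac{r^{2l}}{(2l)!}\sup_{|x|\leq R+r}|P^lU(x)|.$$

\begin{proposition}\label{abstract}
Assume that for every $\eps>0$ there is $R_0\geq1$ such that
\begin{equation}\label{interp}
\forall R\geq R_0,\quad\sup_{|x|\leq R}|U(x)|\leq e^{\eps R^2}\cO_{\eps R}(U)^{2/5}\cM_{\eps R,R}(U)^{3/5},
\end{equation}
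for all smooth $U$ for which the two series converge. Then $\omega$ is a control set for $q$.
\end{proposition}

The Lebeau-Robbiano method spends a time interval on each dyadic range of energies. The sum of these times must be finite, which is the origin of the logarithms in \eqref{ASlog}. We treat instead all dyadic regions of space during the same time interval, each with its own cutoff in time. The use of Gevrey cutoffs in time for control problems is classical, see \cite{Lit,MRR}.

\begin{proof}
Fix $T>0$, $u(t)=e^{-tP}u_0$ and $I=\sqrt T\|u\|_{L^2((0,T)\times\omega)}$. The parameter $0<\eps\leq1/10$ will be chosen at the end, and $R_0$ is the corresponding radius.

\medskip\noindent
\textsc{Step 1. Time averages.}
Let $g\in C_c^\infty(0,T)$ satisfy $|g^{(j)}|\leq\lambda^jj!^{3/2}$ for all $j\geq0$. We claim that, with an absolute constant $C_0$,
\begin{equation}\label{weak}
\forall R\geq R_0,\quad\sup_{|x|\leq R}\Big|\int_0^Tg(t)u(t,x)dt\Big|\leq C_0I\exp\big(C_0\eps R^2+C_0\eps^4\lambda^2R^4\big).
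\end{equation}
Let $U=\int gu\,dt$. Then $P^jU=\int g^{(j)}u\,dt$, so $\|P^jU\|_{L^2(\omega)}\leq I\lambda^jj!^{3/2}$. With $\mu=16\lambda$, the function
$$M(R)=\sup_{j\geq0}\ \sup_{|x|\leq R}\frac{|P^jU(x)|}{\mu^jj!^{3/2}}$$
is bounded, because $u$ is bounded on $\operatorname{supp}g\times\rr^n$ by \eqref{smoothing}. We have $(j+l)!^{3/2}\leq3^{j+l}j!^{3/2}l!^{3/2}$ and $l!^2\leq(2l)!$. Together with \eqref{series}, this gives
\begin{align*}
\cO_{\eps R}(P^jU)&\leq2e^{9\mu^2\eps^4R^4}(3\lambda)^jj!^{3/2}I,\\
\cM_{\eps R,R}(P^jU)&\leq2e^{9\mu^2\eps^4R^4}(3\mu)^jj!^{3/2}M((1+\eps)R).
\end{align*}
We apply \eqref{interp} to each $P^jU$. Since $(3\lambda)^{2/5}(3\mu)^{3/5}\leq\mu$,
$$M(R)\leq2e^{\eps R^2+9\mu^2\eps^4R^4}I^{2/5}M((1+\eps)R)^{3/5}.$$
We iterate this inequality along the radii $(1+\eps)^iR$. As $M$ is bounded and $\frac35(1+\eps)^4\leq\frac9{10}$, we obtain \eqref{weak} in the limit.

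\medskip\noindent
\textsc{Step 2. A cutoff in time depending on the position.}
For $R\geq1$ and $i\geq1$, let $a_i=\frac T{16}R(R^2+i)^{-3/2}$, so that $\sum a_i\leq T/8$. Let $\theta_R$ be the convolution of $\mathbf 1_{[3T/8,\infty)}$ with all the functions $\frac1{2a_i}\mathbf 1_{[-a_i,a_i]}$, as in \cite[Theorem~1.3.5]{Hor}. It vanishes for $t\leq T/4$, equals $1$ for $t\geq T/2$, and
$$|\theta_R^{(j)}|\leq(a_1\cdots a_j)^{-1}\leq\Big(\frac{16(R^2+j)^{3/2}}{TR}\Big)^j.$$
Choose $\psi\in C_c^\infty(\frac12,2)$ with $\sum_{m\geq0}\psi(2^{-m}r)=1$ for $r\geq1$, and set
$$R(x)=R_0+\langle x\rangle,\qquad\Theta(t,x)=\sum_{m\geq0}\psi(2^{-m}R(x))\theta_{2^m}(t).$$
Let $\|v_0\|=1$ and $v(t)=e^{-(T-t)P^*}v_0$. The function
$$F=(\partial_t-P^*)(\Theta v)=(\partial_t\Theta)v-[P^*,\Theta]v$$
vanishes unless $T/4\leq t\leq T/2$. Integrating $\frac d{dt}\langle u,\Theta v\rangle$ over this interval gives
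\begin{equation}\label{duality}
\langle u(T),v_0\rangle=\langle u(T/2),v(T/2)\rangle=\int_{\rr^n}\int_0^Tu(t,x)\overline{F(t,x)}\,dt\,dx.
\end{equation}

\medskip\noindent
\textsc{Step 3. Conclusion.}
Write $R=R(x)$. The operator $[P^*,\Theta]$ has order one, and $j\leq(R^2+j)^{3/2}/R$. By \eqref{smoothing} and the Leibniz formula,
$$|\partial_t^jF(t,x)|\leq Ce^{-c|x|^2}\Big(\frac{C(R^2+j+1)^{3/2}}R\Big)^{j+1},$$
where $c$ and $C$ depend on $T$ and $q$, but not on $R_0$. We use $t^m\leq m!\,\eta^{-m}e^{\eta t}$ with $m=j+1$, $t=R^2+m$ and $\eta=c/6$. This gives a constant $K$, independent of $\eps$ and $R_0$, such that
$$|\partial_t^jF(t,x)|\leq Ke^{-c|x|^2+cR^2/4}(K/R)^jj!^{3/2}.$$
We now fix $\eps$ so that $C_0\eps+C_0\eps^4K^2\leq c/4$. For each $x$, we apply \eqref{weak} with $\lambda=K/R$ to a multiple of $\overline{F(\cdot,x)}$. By \eqref{duality},
$$|\langle u(T),v_0\rangle|\leq C_0KI\int_{\rr^n}e^{-c|x|^2+cR(x)^2/2}dx.$$
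The integral is finite, and the observability estimate follows.
\end{proof}

The right-hand side of \eqref{interp} increases with $\eps$. It is therefore enough to prove \eqref{interp} for small $\eps$ with $C\eps$ in place of $\eps$, where $C$ does not depend on $\eps$.

\subsubsection{Case when the principal part is elliptic}
Assume $\ln C_N(\omega)=o(N)$. By Theorem~\ref{th1}$(ii)$, there is $0<\gamma\leq\frac12$ such that $\Gamma_\omega(\eps'R,R)\geq\gamma$ for each $0<\eps'\leq1$ and all large $R$. Let $|x|\leq R$. By Lemma~\ref{iterates}, the function $U$ extends holomorphically near $D(x,c\eps R)$, where it is bounded by $Ce^{C\eps R^2}\cM_{\eps R,R}(U)$. Lemma~\ref{twoconst} on the cube $Q(x,c\gamma^2\eps R)$ gives, for large $R$,
$$|U(x)|^2\leq e^{C\eps R^2}\|U\|_{L^2(\omega)}\cM_{\eps R,R}(U).$$
Since also $|U(x)|\leq\cM_{\eps R,R}(U)$, this implies \eqref{interp}. Assertion $(iii)$ is proved.

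\subsubsection{Case of the dimension one}
Assume \eqref{geom}. We recover Cauchy data from a short piece of $\omega$, and propagate them in $x$.

Let $\eps$ be small, $R$ large and $|x|\leq R$. We apply \eqref{geom} at a point $x'$ with $|x-x'|\leq\eps R$ and $\eps R\leq|x'|\leq R$, and get $|\omega\cap B(x,2\eps R)|\geq e^{-\eps R^2}$. Thus for every $0<\delta\leq1$, there is an interval $J\subset B(x,3\eps R)$ of length $\delta$ such that $E=\omega\cap J$ has measure at least $\delta e^{-2\eps R^2}$. Fix $x_1\in J$.

Affine functions satisfy $|p(x_1)|+|p'|\leq C|E|^{-3/2}\|p\|_{L^2(E)}$. Applied to the first order Taylor polynomial of a smooth function $f$, this gives
\begin{equation}\label{cauchy}
|f(x_1)|+|f'(x_1)|\leq Ce^{3\eps R^2}\Big(\delta^{-3/2}\|f\|_{L^2(\omega)}+\delta\sup_J|f''|\Big).
\end{equation}
As $q(0,1)\neq0$, we have $|f''|\leq C(|Pf|+R|f'|+R^2|f|)$ on $J^*=B(x,3\eps R)$. On this interval, $\sup|f'|\leq h\sup|f''|+2h^{-1}\sup|f|$ for $0<h\leq1$. With $h=c/R$, we get
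\begin{equation}\label{second}
\sup_{J^*}|f''|\leq C\sup_{J^*}|Pf|+CR^2\sup_{J^*}|f|.
\end{equation}
Gronwall's lemma and variation of constants give, for $y\in J^*$,
$$|f(y)|\leq Ce^{CR|y-x_1|}\big(|f(x_1)|+|f'(x_1)|\big)+C\Big|\int_{x_1}^y|y-s|e^{CR|y-s|}|Pf(s)|ds\Big|.$$
We apply this successively to $f=U,PU,P^2U,\dots$, and find
$$|U(x)|\leq Ce^{C\eps R^2}\sum_{l\geq0}\frac{(C_1\eps R)^{2l}}{(2l)!}\big(|P^lU(x_1)|+|(P^lU)'(x_1)|\big),$$
with a constant $C_1\geq3$. The remainder after $l$ steps is at most $e^{C\eps R^2}\frac{(C_1\eps R)^{2l}}{(2l)!}\sup_{J^*}|P^lU|$, and it tends to zero when $\cM_{r,R}(U)<\infty$ for $r=2C_1\eps R$. We insert \eqref{cauchy} and \eqref{second}, and note that $(r/2)^{2l}/(2l)!\leq r^{2l+2}/(2l+2)!$ for $r\geq2$. For large $R$, we obtain
$$\forall\,0<\delta\leq1,\quad|U(x)|\leq e^{C\eps R^2}\big(\delta^{-3/2}\cO_r(U)+\delta\cM_{r,R}(U)\big).$$
If $0<\cO_r(U)\leq\cM_{r,R}(U)$, the choice $\delta=(\cO_r(U)/\cM_{r,R}(U))^{2/5}$ gives \eqref{interp}. If $\cO_r(U)=0$, we let $\delta\to0$. In the remaining case we use $|U(x)|\leq\cM_{r,R}(U)$. The proof of Theorem~\ref{th2} is complete.

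\subsection{Proof of Theorem~\ref{th3}}

\subsubsection{Case of the harmonic oscillator}
We use eigenfunctions vanishing to high order. Their effect on the cost of observation from small balls appears in~\cite{LL}. It suffices to treat $n=2$, and then to take the product with $\rr^{n-2}$.

For $j\geq2$, choose large integers $N_j$ such that the annuli $\mathcal A_j=\{\sqrt{N_j}/j\leq|x|\leq j\sqrt{N_j}\}$ are disjoint and go to infinity. The set $X_j=\mathcal A_j\cap j^{-2}\sqrt{N_j}\,\mathbb Z^2$ has at most $Cj^6$ points. Let $\omega$ be the union of the unit discs centered at the points of $\bigcup X_j$ and at the points outside $\bigcup\mathcal A_j$. Every $x\in\mathcal A_j$ is within $|x|/j$ of a center, so \eqref{geom} holds.

Let $N=N_j$. The eigenspace of $\mathcal H$ for the eigenvalue $2N+2$ has dimension $N+1$. On this space, vanishing to order $m$ at a point amounts to at most $2m$ linear conditions. Indeed, the equation expresses all derivatives of order less than $m$ through those containing $\partial_{x_2}$ at most once. There is therefore a normalized eigenfunction $f$ vanishing to order $m_0=\lfloor N/4\rfloor$ at $0$, and to order $m=\lfloor N/(4\#X_j)\rfloor$ at each point of $X_j$.

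By \eqref{shift} and the mean value inequality, $|f(z)|\leq e^{CN}$ for $|\im z|\leq\sqrt N$. The Schwarz lemma gives $|f|\leq e^{CN}(2/j)^{m_0}$ on $B(0,2\sqrt N/j)$, and $|f|\leq e^{CN}N^{-m/2}$ on the unit discs centered on $X_j$. The rest of $\omega$ lies in $\{|x|\geq j\sqrt N/2\}$, where \eqref{tail} applies. If $N_j$ is large enough in terms of $j$, we get $\|f\|_{L^2(\omega)}\leq(Cj^{-1/4})^N$, with $C$ independent of $j$. For any fixed $T$, the solutions $e^{-(2N+2)t}f$ violate \eqref{obs} as $j\to\infty$.

\subsubsection{Case of degenerate Fokker-Planck operators}
We write $x=(x',x_n)$ and $\cC(a)=\{x_n>a|x'|\}$. Let $\delta$ and $c_0$ be the constants of Lemma~\ref{backward}. After a linear change of variables, $\sA=\operatorname{diag}(0,a_2,\dots,a_{n-1},1)$ with $0\leq a_i\leq\delta/2$. The dilation $J_jx=(jx_1,x_2,\dots,x_n)$ then satisfies $J_j\sA J_j=\sA$. This is where the degeneracy is used. For $j\geq1$ and $R>0$, let
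$$\Omega=\Omega(j,R)=Re_n+J_j^{-1}\cC(c_0/2),\qquad\Omega'=(R+1)e_n+J_j^{-1}\cC(c_0).$$

\medskip\noindent
\textsc{Step 1. Backward uniqueness in $\Omega$.}
Let $f$ solve \eqref{control} with a source term vanishing on $\Omega$, and let $f(T)=0$. We claim that $f_0=0$ on $\Omega$. The function $w=e^{bt-\Psi}f$ belongs to $C([0,T];L^2)$. Moreover $(\partial_t-\sA\nabla\cdot\nabla+\sB x\cdot\nabla)w$ is square integrable and vanishes on $\Omega$. Let $t_1$ be the least time such that $w=0$ on $[t_1,T]\times\Omega$, and suppose $t_1>0$.

On $\Omega'$, the distance to $\partial\Omega$ is bounded below by a positive multiple of $\langle x\rangle$. We can thus choose $0<s_0<t_1$ such that, for $0\leq s\leq s_0$,
$$e^{s\sB}\Omega'\subset\Omega,\qquad\|\sA(s)-e_ne_n^T\|\leq\delta,\quad\text{where }\ \sA(s)=J_je^{-s\sB}\sA e^{-s\sB^T}J_j.$$
For $t_1-s_0\leq t_0<t_1$, Lemma~\ref{backward} applies on $[0,t_1-t_0]$ to
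$$W(s,y)=w\big(t_0+s,e^{s\sB}((R+1)e_n+J_j^{-1}y)\big).$$
Hence $w=0$ on $(t_1-s_0,t_1)\times\Omega'$.

Suppose that a point $(t_*,x_*)\in(t_1-s_0,t_1)\times\Omega$ lies in the support of $w$. For small $r$, the half-cylinder
$$\big\{|t-t_*|^2+|x'-x_*'|^2\leq r^2,\ x_n\geq x_{*,n}-r\big\}$$
is contained in $(t_1-s_0,t_1)\times\Omega$. It meets the support in a compact set, since its points with large $x_n$ lie over $\Omega'$. For large $K$, the maximum of $x_n-K(|t-t_*|^2+|x'-x_*'|^2)$ on this compact set is attained in the interior of the half-cylinder. The level surfaces of this function are non-characteristic, because $\sA\xi\cdot\xi\geq\xi_n^2$. This contradicts Holmgren's theorem \cite[Theorem~8.6.5]{Hor}. So $w=0$ on $(t_1-s_0,t_1)\times\Omega$, against the definition of $t_1$. The claim follows. In particular, the equation is not null-controllable from $\rr^n\setminus\Omega$ in any time.

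\medskip\noindent
\textsc{Step 2. Construction of $\omega$.}
Let $R_1=1$, and suppose $R_j$ chosen. By Step~1 and duality, there is a solution $u_j$ of the adjoint equation such that
$$\|u_j(j)\|=1,\qquad\int_0^j\|u_j(t)\|^2_{L^2(\rr^n\setminus\Omega(j,R_j))}dt\leq\frac1j.$$
Choose $R_{j+1}\geq R_j+1$ with $\int_0^j\|u_j(t)\|^2_{L^2(\{x_n\geq R_{j+1}\})}dt\leq1/j$, and set
$$\omega=\rr^n\setminus\bigcup_{j\geq1}\big(\Omega(j,R_j)\cap\{x_n<R_{j+1}\}\big).$$
The $j$-th removed set is bounded and contained in $\{|x_1|\leq2|x|/(c_0j)\}$, so $|B(0,R)\setminus\omega|=o(R^n)$. For $j\geq T$, we have $\|u_j(T)\|\geq1$ and $\int_0^T\|u_j\|^2_{L^2(\omega)}dt\leq2/j$. Thus \eqref{obs} fails for every $T$, and Theorem~\ref{th3} is proved.

\section{Appendix}

\subsection{Polynomial inequalities}\label{apppoly}
Let $p$ be a complex polynomial of degree at most $d$, with $d\geq1$, and let $Q=Q(x,\rho)$. The Bernstein-Walsh inequality for a cube \cite[Chapter~5]{Kli} gives
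\begin{equation}\label{BW}
\forall z\in\cc^n,\quad|p(z)|\leq\Big(2+\frac{2|z-x|}\rho\Big)^d\sup_Q|p|.
\end{equation}
This implies \eqref{enlarge}. The Remez inequality of Brudnyi and Ganzburg~\cite{BG}, see also \cite[Section~5.2]{BJPS}, gives $\sup_Q|p|\leq(C|Q|/|E|)^d\sup_E|p|$ for $E\subset Q$ of positive measure. This implies \eqref{density}. It also shows that $|p|\geq C^{-d}\sup_Q|p|$ on at least half of $Q$, whence
\begin{equation}\label{nikolskii}
\sup_Q|p|\leq C^d|Q|^{-1/2}\|p\|_{L^2(Q)}.
\end{equation}

\subsection{Iterates of an elliptic operator}
We use the interior analyticity estimate of Morrey and Nirenberg~\cite{MN} in the following form. Consider a second order operator on the unit ball whose coefficients are polynomials of degree at most two, bounded there by $C_0$, and whose principal symbol has modulus at least $|\xi|^2/C_0$. Then every bounded solution $W$ of the homogeneous equation extends holomorphically near $D(0,c)$, and the extension is bounded by $C\sup|W|$. The constants $c$ and $C$ depend only on $C_0$ and the dimension. The next lemma follows by the classical device of adding variables.

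\begin{lemma}\label{iterates}
Assume $\re q\geq0$ and \eqref{elliptic}, and let $P=\overline q^{\,w}$. Let $R\geq1$, $0<r\leq R$ and $|x_0|\leq R$. If $\cM_{r,R}(U)<\infty$, then $U$ extends holomorphically near $D(x_0,cr)$, where $|U|\leq Ce^{CrR}\cM_{r,R}(U)$. The constants depend only on $q$.
\end{lemma}

\begin{proof}
Let $\mu=rR$ and $D_y=-i\nabla_y$. In the variable $y=(x-x_0)/r$, we have
$$r^2P=\overline q(0,D_y)+\mu\,b_1(y)\cdot D_y+\mu^2b_0(y),$$
where $b_0$ and $b_1$ are polynomials of degree at most two, with coefficients bounded in terms of $q$. For $(y,s_0,s_1,s_2)$ in the unit ball of $\rr^{n+3}$, set
$$W=e^{K\mu(s_1+is_2)}\sum_{l\geq0}\frac{(rs_0)^{2l}}{(2l)!}(P^lU)(x_0+ry).$$
Then $|W|\leq e^{K\mu}\cM_{r,R}(U)$. In the sense of distributions, $\partial_{s_0}^2W=r^2PW$, $\partial_{s_1}W=K\mu W$ and $(\partial_{s_1}^2+\partial_{s_2}^2)W=0$. Hence
$$\big(\overline q(0,D_y)-\Delta_s+K^{-1}b_1(y)\cdot D_y\partial_{s_1}+K^{-2}b_0(y)\partial_{s_1}^2\big)W=0.$$
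By the assumptions, $\overline q(0,\xi)+|\sigma|^2$ does not vanish for real $(\xi,\sigma)\neq0$. For $K$ large in terms of $q$, the equation is therefore uniformly elliptic. We apply the analyticity estimate and restrict to $s=0$.
\end{proof}

\subsection{Backward uniqueness in a cone}
Backward uniqueness for the heat operator is known in half-spaces~\cite{ESS} and in wide cones~\cite{LS}. We need a version for diffusion matrices that are degenerate and depend on time. We prove it with an explicit solution of the adjoint equation.

\begin{lemma}\label{backward}
There are $\delta,c_0>0$, depending only on $n\geq2$, with the following property. Let $\sA(s)$, $0\leq s\leq s_1$, be a continuous family of real symmetric matrices with $\|\sA(s)-e_ne_n^T\|\leq\delta$. Let $W\in C([0,s_1];L^2(\rr^n))$ and
$$G=\partial_sW-\sA(s)\nabla\cdot\nabla W\in L^2((0,s_1)\times\rr^n).$$
If $G$ and $W(s_1)$ vanish on $\cC(c_0)$, then so does $W(0)$.
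\end{lemma}

\begin{proof}
The Gelfand-Shilov space $S^{3/5}_{2/5}(\rr)$ is non-trivial \cite[Chapter~IV]{GS}. By translation and tensor products, this provides $a,b>0$ and an entire function $K$ on $\cc^{n-1}$ such that
$$K(0)=1,\qquad|K(\xi)|\leq C\exp\big(-2a|\xi|^{5/2}+b|\im\xi|^{5/2}\big).$$
For $\tau\geq0$ and a real symmetric matrix $\sA$ with $\|\sA-e_ne_n^T\|\leq\delta$, set
$$\phi_{\tau\sA}(x)=\frac1{i(2\pi)^n}\int_{\rr^{n-1}}\int_{i\rr}\exp\big(x\cdot Z-\tau\sA Z\cdot Z+\zeta^{5/2}\big)K(\xi)\,d\zeta\,d\xi,\qquad Z=(i\xi,\zeta),$$
with the principal branch of $\zeta^{5/2}$. We claim that, uniformly in $\tau$ and $\sA$,
\begin{equation}\label{kernel}
\forall x\notin\cC(c_0),\quad|\phi_{\tau\sA}(x)|\leq Ce^{-c|x|^{5/3}}.
\end{equation}

Let $\sigma\geq0$, and let $\nu$ be a unit vector with $\nu\cdot x'=|x'|$. We move the $\xi$-integration to $\rr^{n-1}+i\sigma\nu$. For each such $\xi$, we move the $\zeta$-integration to the two rays
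$$\zeta=\kappa|\xi|+\varrho e^{\pm2i\pi/9},\qquad\varrho\geq0,$$
where $0<\kappa\leq1$. This is allowed because $2\pi/9>\pi/5$, so that $e^{\zeta^{5/2}}$ decays faster than any Gaussian between the two contours. By homogeneity, $\re\zeta^{5/2}\leq C_1(\kappa|\xi|)^{5/2}-c_1\varrho^{5/2}$ on the rays, with absolute constants. We fix $\kappa$ with $C_1\kappa^{5/2}\leq a$. On the rays we also have
$$\re\zeta^2\geq\cos(4\pi/9)|\zeta|^2,\qquad|Z|^2\leq(1+\kappa^{-2})|\zeta|^2.$$
Thus $\re(\sA Z\cdot Z)\geq0$ if $\delta$ is small, and the factor containing $\tau$ has modulus at most $1$. Finally, since $|\xi|\geq\sigma$,
$$\re(x\cdot Z)\leq-\sigma(|x'|+\kappa x_n^-)+x_n^+(|\xi|+\varrho),$$
where $x_n^\pm$ are the positive and negative parts of $x_n$. Young's inequality gives
$$|\phi_{\tau\sA}(x)|\leq C\exp\big(-\sigma(|x'|+\kappa x_n^-)+b\sigma^{5/2}+C(x_n^+)^{5/3}\big).$$
Optimizing in $\sigma$, we obtain \eqref{kernel} for $c_0$ small.

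For $h>0$, let $\phi^h(s,x)=h^{-n}\phi_{\tau\sA}(x/h)$ with $\tau\sA=h^{-2}\int_0^s\sA(s')ds'$. This function belongs to $C^1([0,s_1];H^2(\rr^n))$ and solves $\partial_s\phi^h=-\sA(s)\nabla\cdot\nabla\phi^h$. Therefore, for $y\in\cC(c_0)$,
\begin{multline*}
\int W(0,x)\phi^h(0,x-y)dx\\=\int W(s_1,x)\phi^h(s_1,x-y)dx-\int_0^{s_1}\!\!\int G(s,x)\phi^h(s,x-y)\,dx\,ds.
\end{multline*}
On the right-hand side only points $x\notin\cC(c_0)$ contribute. Since the cone is convex, these points satisfy $x-y\notin\cC(c_0)$, and also $|x-y|\geq\dist(y,\partial\cC(c_0))>0$. By \eqref{kernel}, the right-hand side tends to $0$ as $h\to0$. As a function of $y$, the left-hand side tends to $W(0)$ in $L^2(\rr^n)$, because the Fourier transform $K(h\xi)e^{(ih\eta)^{5/2}}$ of $\phi^h(0)$ is uniformly bounded and tends to $1$ pointwise. Hence $W(0)=0$ on $\cC(c_0)$.
\end{proof}

\end{document}
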